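# Unitals in which every point is a translation center are hermitian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite unital is hermitian if every point is the center of a non-trivial translation. Nothing is assumed about the order of the unital, the orders of the translations, or transitivity. In particular, a point-transitive unital with a single non-trivial translation is hermitian. The proof uses the classification of finite simple groups.

## 1. Introduction

A *unital* of order $q\ge2$ is a $2$-$(q^3+1,q+1,1)$ design $\mathbb U=(U,\mathcal B)$. For a point $x$, let $T_x$ be the group of automorphisms fixing $x$ and every block through $x$. In this paper a *translation with center $x$* is a **non-identity** element of $T_x$. The order of $T_x$ divides $q$, and it equals $q$ in the hermitian unital.

The best previous characterizations by translations are due to Grundhöfer, Stroppel and Van Maldeghem. They state that $\mathbb U$ is hermitian

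* if $|T_x|=q$ for three non-collinear points $x$ [8], or
* if every point is the center of a translation and some translation has order $2$ [9].

The first result needs the largest possible translation groups. The second says nothing about unitals of odd order. We remove both restrictions.

**Theorem.** *Let $\mathbb U$ be a unital of order $q$ in which every point is the center of a translation. Then $q$ is a prime power and $\mathbb U$ is hermitian. If $q>2$, every group of automorphisms that contains a translation with each center contains $\mathrm{PSU}_3(q)$.*

**Corollary 1.** *A unital is hermitian if either of the following holds.*

* (a) *It is point-transitive and admits a translation.*
* (b) *For some prime $p$, every block contains the center of a translation of order $p$.*

*In particular, a non-hermitian unital of prime power order has a block containing no center.*

**Corollary 2.** *Let $U$ be a unital of order $q>2$ in a projective plane of order $q^2$. Suppose that every point of $U$ is the center of a non-trivial central collineation preserving $U$. Then the plane is desarguesian and $U$ is a hermitian curve.*

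Three non-collinear centers do not suffice, as the Figueroa unitals show [9].

We use Gleason's lemma and Hering's theorem as in [9], but not the main theorem of [9]. Our proof therefore also closes a gap in the arXiv version of that paper. Its Proposition 3.3 asserts that a certain transitive normal subgroup of odd order induces an abelian group. This fails for $C_5^2\rtimes S_3$, with $S_3$ acting irreducibly, in the action on its 15 involutions.

Section 3 shows geometrically that a minimal group containing translations at all points is simple. Sections 4 and 5 identify this group. The main difficulty there comes from simple groups with cyclic Sylow subgroups, possibly with several orbits belonging to different primes.

We write $xy$ for the block through $x\ne y$, and $m_\ell$ for the $\ell$-part of an integer $m$. Standard facts on groups of Lie type are in [6, 17]. Data on individual groups are from [2].

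## 2. Translations and normal subgroups

There are $q^2$ blocks through each point and $q^2(q^2-q+1)$ blocks in all. The number $q^2-q+1$ is not divisible by $9$. Its prime divisors other than $3$ are congruent to $1$ modulo $3$ and do not divide $q^3-q$. There is such a prime divisor if $q>2$.

**(T1)** A translation fixes no point except its center [8, Theorem 1.3]. Hence its order divides $q$, and it fixes only the blocks through its center. An automorphism normalizing a non-trivial subgroup of $T_x$ fixes $x$. In particular, commuting translations have the same center.

**(T2)** For each prime $p$, a group of automorphisms is transitive on the centers of its translations of order $p$. This is Gleason's lemma; see [9, Lemma 2.2].

**(T3)** Let $a,b$ be translations with centers $x\neq y$. Then $\langle a,b\rangle$ fixes $xy$, and all fixed points of $ab$ lie on $xy$.

Indeed, if $z\notin xy$ were fixed by $ab$, then $z^a=z^{b^{-1}}$ would lie on both $zx$ and $zy$, so that $z^a=z$.

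It follows that if $ab$ is an $\ell$-element, with $\ell$ prime, then $\ell\mid q^3-q$. Applying this to $t^{-1}t^g$, we see that $\ell\mid q^3-q$ whenever a translation $t$ normalizes an $\ell$-group that moves its center.

We use the $Z_p^*$-theorem, due to Glauberman for $p=2$; see [11] for odd $p$. It says that if $t\in H$ has prime order $p$ and commutes with none of its other conjugates, then $[H,t]\le O_{p'}(H)$.

**Lemma 2.1.** *Let $t\in T_x$ have prime order $p$ and normalize a group $N\le\operatorname{Aut}\mathbb U$ with $N\cap T_x=1$. Then $N_x=C_N(t)$ and $[N,t]\le O_{p'}(N)$. For every prime $\ell$ there is a $t$-invariant $\ell$-subgroup $P\le N$ with $|x^P|\ge |x^N|_\ell$.*

*Proof.* We have $[N_x,t]\le N\cap T_x=1$, so $N_x=C_N(t)$. If $t^n$ commutes with $t$, where $n\in N$, then $n$ fixes $x$ and so $t^n=t$. The $Z_p^*$-theorem in $N\langle t\rangle$ gives $[N,t]\le W:=O_{p'}(N)$. Thus $N$ normalizes $W\langle t\rangle$, and $x^N=x^W$ by (T2). Take for $P$ a $t$-invariant Sylow $\ell$-subgroup of $W$. ∎

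**Lemma 2.2.** *Let $N\trianglelefteq H\le\operatorname{Aut}\mathbb U$, and suppose that $N$ contains a translation. Then $N\cap T_x\ne1$ whenever $H\cap T_x\neq1$.*

*Proof.* Let $s\in N\cap T_y$ have prime order, and let $t\in H\cap T_x$ have prime order $p$. Suppose that $N\cap T_x=1$, and put $W=O_{p'}(N)$. By Lemma 2.1 we have $s^t\in W\langle s\rangle$, so $y^t\in y^W$ by (T2). Hence $t$ preserves $y^W$, a set of size prime to $p$, and fixes one of its points. Thus $x\in y^W$, contrary to $N\cap T_x=1$. ∎

Let $\Lambda$ be $U$ or a block. A *cover* of $\Lambda$ is a group $X\le\operatorname{Aut}\mathbb U$ with $X\cap T_x\ne1$ for all $x\in\Lambda$. A minimal cover is generated by translations with centers in $\Lambda$, so it preserves $\Lambda$.

**Lemma 2.3.** *Let $X$ be a minimal cover of $\Lambda$. No proper normal subgroup of $X$ contains a translation. If $X$ is not perfect and $t\in X\cap T_x$ has prime order, then for every prime $\ell$ there is a $t$-invariant $\ell$-subgroup $P\le X$ with $|x^P|\ge|\Lambda|_\ell$.*

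*Proof.* The first assertion follows from Lemma 2.2. If $X'\ne X$, then $X=X'\langle s\rangle$ for every translation $s\in X$ of prime order. All these translations therefore have the same order. By (T2), $X'$ is transitive on $\Lambda$. Apply Lemma 2.1 to $X'$. ∎

The only unital of order $2$ is hermitian. **From now on $q>2$, and $G$ is a minimal cover of $U$.** We must show that $\mathbb U$ is hermitian and $G=\mathrm{PSU}_3(q)$.

The group $G$ is perfect. Otherwise Lemma 2.3, applied to a prime divisor $\ell>3$ of $q^2-q+1$, would contradict (T3).

**(T4)** Every block through $x$ contains another point of $x^G$. If all translations in $G$ have odd order, it contains at least three other points of $x^G$, and so $|x^G|>3q^2$.

To see this, move $x$ by a translation centered at another point of the block, and then apply $G\cap T_x$.

## 3. The group $G$ is simple

Suppose that $M\ne G$ is a minimal normal subgroup. We derive a contradiction in five steps.

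The center of $G$ fixes all points and is trivial. By Lemma 2.3, neither $M$ nor $C_G(M)$ contains a translation. By Lemma 2.1, $M$ fixes no point, and $|M|$ is prime to the order of every translation in $G$.

No group $G\cap T_x$ contains $C_p\times C_p$. Otherwise $M$ would be generated by the centralizers of the non-trivial elements of this subgroup, and would fix $x$. So an involutory translation $t\in G$ would commute with no other conjugate. This would give $G=O_{2'}(G)\langle t\rangle$, which is not perfect. Hence all translations in $G$ have odd order.

### Step 1. $M$ fixes a block.

First let $M$ be an elementary abelian $\ell$-group. Then $\ell\mid q^3+1$, and $\ell\mid q^3-q$ by (T3). So
$$\ell\mid q+1. \tag{1}$$
The $\ell$-part of the number of blocks is therefore $1$ or $3$, and some block $B$ has $|M:M_B|\in\{1,3\}$. Let $x\in B$, and let $t\in G\cap T_x$ have prime order. As this order is odd, $t$ centralizes $M/M_B$. Thus $M=C_M(t)M_B$ and $x^M\subseteq B$. Since $|x^M|>1$, the group $M$ fixes $B$.

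Now let $M$ be a product of copies of a non-abelian simple group $S$, and let $t\in G\cap T_x$ have prime order $p$. If $t$ normalized every factor, so would $G$. Then $G=M\times C_G(M)$, because $G$ is perfect and $\operatorname{Out}S$ is solvable. As $p\nmid|M|$, this would put $t$ in $C_G(M)$.

Hence $M=N\times N_1$, where both factors are $t$-invariant and $t$ shifts the coordinates of $N=S^p$ cyclically. Choose generators $g,h$ of $S$ with $g$ an involution [16], and put $n=(1,g,gh,1,\dots,1)$. Both $g$ and $h$ occur as coordinates of $t^{-1}t^n$. So $\langle t,t^n\rangle\cap N$ is a $t$-invariant subdirect product. Since $p$ is prime, it is either $N$ or a diagonal subgroup. The latter is impossible because $g$ and $h$ have different orders. Thus $N\le\langle t,t^n\rangle$, and $x^N$ lies in a unique block $B$.

Let $P$ be a $t$-invariant Sylow subgroup of $N_1$, and let $u\in P$. Modulo $P$, the group $\langle t,t^{nu}\rangle$ maps onto $N\langle t\rangle$. The last term of its derived series lies in $N$, and hence equals $N$. The block through $x$ and $x^{nu}$ is therefore $N$-invariant, so it is $B$. Thus $B\supseteq (x^N)^u$, and $u$ fixes $B$. The groups $P$ generate $N_1$, so $M$ fixes $B$.

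### Step 2. $M$ is abelian and semiregular on $U$.

The blocks fixed by $M$ are pairwise disjoint, since $M$ fixes no point. Let $\mathcal S$ be a $G$-orbit of such blocks, and let $Y$ be its union. For $y\in Y$ let $B_y$ be the member of $\mathcal S$ through $y$. Call a block a *transversal* if it meets $Y$ and is not in $\mathcal S$. Applying (T4) to the $q^2-1$ transversals through a point of $Y$ gives
$$|\mathcal S|\ge 1+3(q^2-1)/(q+1)=3q-2. \tag{2}$$
We claim that
$$M_C=1\quad\text{for every transversal } C. \tag{3}$$

The group $M_C$ fixes each point of $C\cap Y$. Let $X\le G$ be a minimal cover of $C$. By Lemma 2.1 its normal subgroup $C_X(M_C)$ contains a translation, and so equals $X$. Hence $M_C$ fixes $C$ pointwise.

Let $1\neq m\in M_C$ have fixed point set $F$. By the previous paragraph, a transversal with two points in $F$ lies in $F$. Suppose that $F\ne C$. Joining a point of $F\setminus C$ to a point of $C\cap Y$ if necessary, we find by (T4) a point $z\in (F\cap Y)\setminus C$.

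For each $w\in F\cap Y$ there is now a transversal in $F$ missing $w$: either $C$, or one joining $z$ to a point of $C$. Joining $w$ to its points yields at least $q$ transversals through $w$ inside $F$. Consequently $|F\setminus B|\ge q^2$ for all $B\in\mathcal S$.

For any $y\in Y$, one of the $q^2-1$ transversals through $y$ therefore contains two points of $F$. So $Y\subseteq F$. By (T4) all transversals lie in $F$, and $m=1$, a contradiction.

Thus every non-trivial element of $M_C$ has fixed point set exactly $C$. If $M_C\ne1$, then $M$ is a Frobenius group with complement $M_C$. This is impossible in a characteristically simple group, and (3) follows.

By (3), $M_x\cap M_y=1$ when $x,y$ lie in different members of $\mathcal S$. Let $x\in Y$, and let $t\in G\cap T_x$ have prime order. From (2) we get
$$(3q-2)(|M_x|-1)\le |M|-1\le (q+1)|M_x|-1 .$$
If $M_x\ne1$, this forces $q=3$, $|M_x|=2$, and equality throughout. Then $M$ is abelian of order $8$ and transitive on $B_x$, and each of its elements has a fixed point. But a non-trivial commutator $t^{-1}t^m$ does not lie in $C_M(t)=M_x$. So it fixes no point on $B_x$, and by (T3) it fixes none elsewhere.

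Hence $C_M(t)=M_x=1$. In the non-abelian case $t$ would centralize a diagonal subgroup, so $M$ is an elementary abelian $\ell$-group. Also $|M|\ge4$, since $t$ has odd order. Every non-trivial element of $M$ has the form $t^{-1}t^m$, and so fixes no point outside $B_x$. Since $M$ is semiregular on $Y$, it is semiregular on $U$. By Lemma 2.1, every translation of prime order in $G$ acts fixed-point-freely on $M$.

For the remaining steps, fix a transversal $C$, a minimal cover $X\le G$ of $C$, a point $x\in C\cap Y$, and an element $t\in X\cap T_x$ of prime order $p$.

### Step 3. A cohomological restriction.

*Let $a,b\in X$ be translations of prime order, with the center of $a$ in $Y$. Then $H=\langle a,b\rangle$ induces a group of odd order on each $H$-composition factor of $M$.*

Take a counterexample with $|H|$ minimal, and a factor $A$ on which $H$ induces a group $\bar H$ of even order. The centers of $a$ and $b$ are distinct, because translations in $G$ have odd order.

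For any $v,w\in M$, the elements $av$ and $bw$ are $M$-conjugates of $a$ and $b$. Their centers are joined by a transversal. By (3), $\langle av,bw\rangle$ is a complement to $M$ in $HM$. So every assignment of values in $M$ to $a,b$ extends to a $1$-cocycle of $H$. This property passes to submodules and quotients, whence $|Z^1(H,A)|=|A|^2$.

By Aschbacher and Guralnick [1, Theorem A], a faithful irreducible module satisfies $|H^1(\bar H,A)|<|A|$. Thus $|Z^1(\bar H,A)|<|A|^2$, and some cocycle $\delta\colon H\to A$ is non-trivial on $K=C_H(A)$. Its restriction to $K$ is an $H$-equivariant homomorphism, and so is onto.

The subgroup $H_1=\{h:\delta(h)=1\}$ has index $|A|$ and satisfies $H=KH_1$. This index is prime to the orders of $a$ and $b$. By Sylow's theorem there are $k,k'\in K$ with $a^k,b^{k'}\in H_1$. These two translations still induce $\bar H$ on $A$, contrary to minimality.

It follows that $H/C_H(M)$ is an extension of an $\ell$-group by a group of odd order. In particular it is solvable.

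### Step 4. There is a $t$-invariant $\ell$-subgroup $P\le X$ with $|x^P|\ge(q+1)_\ell$.

By Lemma 2.3 we may assume that $X$ is perfect. Let $N$ be a maximal normal subgroup of $X$ containing $C_X(M)$, and put $\bar X=X/N$. By Step 3, any two conjugates of $\bar t$ generate a solvable group.

By Guest's theorem [10, Theorem A\*], $p=3$ and $\bar t$ is one of the following:

* a transvection in $\mathrm{PSU}_3(3)$;
* a root element in a group of Lie rank at least $2$ over $\mathbb F_3$;
* a reflection of order $3$ in $\mathrm{PSU}_n(2)$, with $n\ge4$.

In the last two cases, two conjugates of $\bar t$ generate $C_3\times C_3$. They lift to translations in a common Sylow $3$-subgroup of $X$. That subgroup fixes a point, so the two translations have the same center $y$. This is impossible because $G\cap T_y$ has cyclic Sylow subgroups.

So $\bar X=\mathrm{PSU}_3(3)$. Here $\bar t$ and a suitable conjugate generate $Q_8\rtimes\langle\bar t\rangle$, and Step 3 gives $\ell=2$.

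Next we show that $X$ is transitive on $C$. Let $z\in C$, let $b\in X\cap T_z$ have prime order, and put $H=\langle t,b\rangle$. By Step 3 there is a subnormal series from $H$ down to $C_H(M)$ with factors of prime order. In the last term that contains a translation, all translations have the same prime order. By Lemma 2.2 both $x$ and $z$ are among their centers, and (T2) applies.

By (T2) for $N\langle t\rangle$, the image of $X_x$ in $\bar X$ contains $N_{\bar X}(\langle\bar t\rangle)$, a maximal subgroup of index $28$. The image is proper, since it normalizes the image of $X\cap T_x$. Hence $q+1=28|x^N|$.

The preimage $J$ of the above $Q_8$ satisfies $|x^J|=4|x^N|$ and $J\cap T_x=1$. Lemma 2.1, applied to $J$, gives $P$.

### Step 5. The contradiction.

The group $D=MP$ is a $t$-invariant $\ell$-group, and $D_x=C_D(t)$. The points of $x^P\subseteq C$ lie in different members of $\mathcal S$. Thus $|x^D|=|M||x^P|$, and $x^D$ meets each member of $\mathcal S$ in at most one $M$-orbit.

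Let $g,h\in D$ with $x^g\neq x^h$. We claim that $w=(t^g)^{-1}t^h\in D$ has no fixed point. Suppose it has one. A non-trivial element of $C_M(w)$ permutes the fixed points of $w$ semiregularly. By (T3) it fixes the block $x^gx^h$, which belongs to $\mathcal S$ by (3). So $x^h=x^{gm}$ for some $m\in M$. Then $t^h=t^{gm}$ and $1\ne w\in M$, contrary to Step 2.

The $|x^D|$ elements $t^{-1}t^g$ of $D$ therefore map any given point to distinct images. Every $D$-orbit on $U$ has length at least $|M|(q+1)_\ell$, and hence divisible by this power of $\ell$. So $|M|$ divides $q^2-q+1$. By (1) this gives $|M|\le3$, a contradiction.

**Thus $G$ is a non-abelian simple group.**

## 4. Reduction to groups of Lie type

Suppose that $G$ is $2$-transitive on some orbit $\Delta$. We argue as in [9, Lemma 2.4]. By (T4), all blocks through a point of $\Delta$ meet $\Delta$ in the same number of points, so $|\Delta|\equiv1\pmod{q^2}$. A translation with center outside $\Delta$ would have order dividing both $q$ and $|\Delta|$. Hence $\Delta=U$.

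By Kantor's classification of $2$-transitive linear spaces [15], either $\mathbb U$ is hermitian and $G=\mathrm{PSU}_3(q)$, or $\mathbb U$ is a Ree unital. Ree unitals have no translations [8, 1.8], so the Theorem holds in this case.

**We assume from now on that $G$ is $2$-transitive on no orbit, and derive a contradiction.**

By Hering's theorem [13], a simple transitive group is $2$-transitive if a point stabilizer has a normal subgroup of even order that is semiregular on the remaining points. So all translations in $G$ have odd order.

Let $t\in G\cap T_x$ have prime order $p$, and let $S$ be a Sylow $p$-subgroup containing $t$. Then $S$ fixes a point, necessarily $x$. Hence $A=S\cap T_x$ is *strongly closed* in $S$: every conjugate of an element of $A$ that lies in $S$ lies in $A$.

If $A$ contains all elements of order $p$ in $S$, then $G_x$ is strongly $p$-embedded. Simple groups with a strongly $p$-embedded subgroup are listed in [6, Theorem 7.6.1]. Those with a proper non-trivial strongly closed subgroup are listed by Flores and Foote [5, Theorem 1.2]. Together these results leave the following possibilities.

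* (a) $S$ is cyclic.
* (b) $G=G_2(r)$ with $r\ge4$ and $p=3\nmid r$, and $A=\langle t\rangle$ is the center of a subgroup $\mathrm{SL}_3(r)$ or $\mathrm{SU}_3(r)$.
* (c) $G$ has Lie rank one in characteristic $p$.
* (d) $G=A_{2p}$ with $p\ge5$.
* (e) $p=3$ and $G$ is $\mathrm{PSL}_3(4)$, $M_{11}$, $J_2$ or $J_3$; or $p=5$ and $G$ is ${}^2F_4(2)'$, $HS$, $McL$, $Co_2$, $Co_3$ or $Fi_{22}$; or $p=11$ and $G=J_4$.

In case (c), $G_x$ is the Borel subgroup $N_G(S)$, and $G$ is $2$-transitive on $x^G$. In case (d) all $p$-cycles are translations. Disjoint ones have the same center, so some $T_y$ contains $A_p$, which has even order. Both cases are excluded.

Since $G$ fixes no block, **no two translations generate $G$**.

**The groups $\mathrm{PSL}_2(r)$.** An element of odd prime order $p$ generates this group together with a suitable conjugate, unless $(r,p)=(9,3)$ [12, Lemma 3.1]. That exception falls under (c).

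**Alternating groups $A_n$, $n\ge7$.** Here $p\le n<2p$, and all $p$-cycles are translations. A transitive subgroup containing a $p$-cycle is primitive. If $n\ge p+3$, two $p$-cycles whose supports cover all points generate $A_n$, by Jordan's theorem.

For $n=p,\ p+1,\ p+2$, conjugate $a=(1\,2\dots p)$ by $(p-1,p)$, $(p,p+1)$, $(p-1,p+1)(p,p+2)$ respectively, and call the result $b$. Then $\langle a,b\rangle$ is transitive, and $a^{-1}b$ is a cycle of length $3$, $3$, $5$ respectively. Jordan's theorem applies again unless $(n,p)=(7,5)$. In that case, $A_7$ has no proper subgroup of order divisible by $35$.

**Sporadic groups.** First let $G$ be different from the Monster. By [4, Theorem 3.1], two conjugates of $t$ generate $G$, except for certain classes of elements of order $3$ in $J_2$, $McL$, $Ly$, $Suz$, $Co_1$ and the Fischer groups. By the list above, only class $3A$ of $J_2$ remains. It gives $|U|=280$, which is not of the form $q^3+1$.

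In the Monster we have $p\ge17$, so $N=N_G(\langle t\rangle)$ has order less than $10^5$. Let $K$ be a maximal subgroup. Two random conjugates of $\langle t\rangle$ lie in a common conjugate of $K$ with probability at most $|N|^2/|G:K|<10^{-9}$. There are $46$ classes of maximal subgroups [3], so some two conjugates generate $G$.

**Some small groups.** By (T2), different orbits belong to different primes. In $\mathrm{PSL}_3(4)$ and ${}^2F_4(2)'$ the point stabilizers are Sylow normalizers. The first two rows below give the possible orbit lengths. The other rows are used in Section 5.

| $G$ | primes $p$ | possible orbit lengths |
|---|---|---|
| $\mathrm{PSL}_3(4)$ | 3; 5; 7 | 280; 2016; 960 |
| ${}^2F_4(2)'$ | 5; 13 | 14976; 230400 |
| $\mathrm{PSL}_3(3)$ | 13 | 144 |
| $\mathrm{PSU}_3(3)$ | 7 | 288 |
| $\mathrm{PSp}_4(3)$ | 5 | 1296 |
| $\mathrm{PSL}_3(9)$ | 5; 7 or 13 | 265356; 155520 |
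| $\mathrm{PSU}_3(9)$ | 73 | 194400 |
| $\mathrm{PSL}_4(3)$ | 5; 13 | 75816; 155520 |
| $\mathrm{PSU}_4(3)$ | 5; 7 | 163296; 155520 |
| $G_2(3)$ | 7; 13 | 101088; 54432 |

In no row is a sum of one or more distinct entries of the form $q^3+1$.

## 5. Groups of Lie type

It remains to treat $G=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group in characteristic $\ell$. We may assume that $G$ is not isomorphic to any $\mathrm{PSL}_2(r)$ or to $\mathrm{PSL}_3(4)$.

Let $\mathbf G$ have rank $n$ and $\nu$ positive roots. Let $r$ be the field parameter, so that a Sylow $\ell$-subgroup $P$ of $G$ has order $r^\nu$. For Suzuki and Ree groups, $r$ is the square root of the field size.

Only (a) and (b) can occur. So all translations in $G$ are semisimple, and all Sylow subgroups of $G\cap T_x$ are cyclic. Choose $t_x\in G\cap T_x$ of the largest possible prime order. Then $\langle t_x\rangle$ is characteristic in $G\cap T_x$, and
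$$G_x=N_G(\langle t_x\rangle).$$

We use two standard facts.

* If $P\le K\le G$, there is a parabolic subgroup $Q$ with $O^{\ell'}(Q)\le K\trianglelefteq Q$ (Tits' lemma; see [6, §2.6]).
* The unipotent radical $R$ of a proper parabolic subgroup satisfies $C_G(R)\le R$.

If $P$ fixed a point $x$, then $G_x$ would lie in a proper parabolic subgroup. Its radical and $\langle t_x\rangle$ would normalize each other and hence commute, which is impossible. So $\ell\mid q^3+1$.

If $\ell\nmid q^2-q+1$, then $\ell$ does not divide the number of blocks, and $P$ fixes a block. The following three cases are therefore exhaustive.

### Case I. $P$ fixes a block $B$.

The block $B$ is the set of centers of the translations in $G_B$, so $G_B$ is self-normalizing. By Tits' lemma it is a parabolic subgroup $Q=RL$. Let $x\in B$, and choose the Levi complement $L$ to contain $t=t_x$, of order $p$. Put $\Delta=x^G$ and $k=|x^Q|$. Then
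$$k\le q+1,\qquad |\Delta|>3q^2. \tag{4}$$

Suppose that $t$ lies in a Borel subgroup, and hence in a Cartan subgroup. Any two conjugates of $Q$ share a Cartan subgroup. By (T2), $x^Q$ then meets $(x^Q)^g$ for every $g\in G$. The average size of these intersections is $k^2/|\Delta|$. So $|\Delta|\le k^2$, contrary to (4).

Thus $t$ lies in no Borel subgroup, and so does not centralize $O^{\ell'}(L)$. If $L$ fixed $x$, then $\langle t\rangle$ would be a non-central normal subgroup of $O^{\ell'}(L)$, which is a central product of groups of Lie type. This requires a factor $\mathrm{SL}_2(2)$, so $r=2$ and $p=3$. By (a), $G$ would be $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$, which is excluded. Hence $|x^L|\ge p+1\ge4$. Since $R\langle t\rangle\cap L=\langle t\rangle$, we obtain
$$k=|x^R|\,|x^L|\ge4|x^R|\ge16. \tag{5}$$

If a subgroup $E\le Q$ contains $t$ and moves $x$, then the centers of its translations determine $B$. Hence $N_G(E)\le Q$. Taking $E=L$ shows that $Q$ is not conjugate to its opposite. So $G$ is untwisted of type $A_n$, $D_n$ ($n$ odd) or $E_6$.

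The Sylow $p$-subgroups are now cyclic, and $p$ does not divide the order of a Cartan subgroup. Therefore $t$ lies in one factor $E$ of $O^{\ell'}(L)$, with irreducible root system $\Psi$. As $x^E=x^L$ by (T2), we have $N_G(E)\le Q$. In particular, all roots orthogonal to $\Psi$ are roots of $L$.

In these root systems, $\Psi$ and the roots orthogonal to it span a subspace of codimension at most one, with two exceptions: $A_{n-2}\subset D_n$ and $D_4\subset E_6$. In each exception, some Weyl group element induces a non-trivial diagram automorphism of $\Psi$. It normalizes $E$ without lying in $Q$, which is impossible. Hence $Q$ is a maximal parabolic subgroup.

Thus $L$ has at most three factors, and the order formulas give
$$|G:Q|\le |R|\,(1+r^{-1})\prod_{i\ge2}(1-r^{-i})^{-3}<8|R| .$$
Let $R^-$ be the opposite radical. The groups $C_R(t)$ and $C_{R^-}(t)$ are opposite unipotent radicals in the centralizer of $t$, so they have the same order. Hence $|G_x:Q_x|\ge|C_R(t)|$. With (5), this gives
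$$|\Delta|=\frac{|G:Q|\,k}{|G_x:Q_x|}<8|x^R|\,k\le2k^2\le2(q+1)^2<3q^2,$$
contrary to (4).

### Case II. $\ell=3$.

Every translation of prime order in $G$ has order $p\ge5$, and the Sylow $p$-subgroups are cyclic. In particular $q\ge5$.

At least four fifths of the elements of $C_G(t_x)$ have a power generating $\langle t_x\rangle$. Each of these has $x$ as its only fixed point. Moreover $|\mathbf G^F|<r^{2\nu+n}$, and maximal tori of $\mathbf G^F$ have order at least $(r-1)^n$. Hence
$$|U|\le\tfrac54\max_x|G:C_G(t_x)|<\tfrac54\left(\tfrac32\right)^n r^{2\nu}. \tag{6}$$

Choose $x$ so that $h=|x^G|_3$ is minimal. Then $h\mid q^3+1$, so $h\le3(q+1)$. Put $t=t_x$ and $e=|G_x:C_G(t)|$. Let $\mu$ be the number of positive roots of the centralizer of $t$ in $\mathbf G$. Then $h=r^{\nu-\mu}/e_3$. Since $(q+1)^3\le\frac{12}7|U|$, inequality (6) yields
$$r^{\nu-3\mu}<58\left(\tfrac32\right)^n e_3^{\,3}. \tag{7}$$

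Because the Sylow $p$-subgroup is cyclic, the centralizer is as in the following table, which includes the twisted types. For classical groups the data are read off from the natural module, where $m$ measures the classical factor acting on the fixed space of $t$. For exceptional groups the centralizer is that of a Sylow torus [17, §25]. Its semisimple rank is $0$ if $n\le4$, and at most $3$ otherwise. In all cases $e$ is the order of a cyclic section of the Weyl group.

| type of $\mathbf G$ | $\nu$ | $\mu$ | $e$ |
|---|---|---|---|
| $A_n$ | $n(n+1)/2$ | $m(m-1)/2$, with $m\le n/2$ | $n+1-m$ |
| $B_n$, $C_n$ | $n^2$ | $m^2$, with $m<n/2$ | $2(n-m)$ |
| $D_n$ (classical) | $n(n-1)$ | $m(m-1)$, with $m\le n/2$ | divides $2(n-m)$ |
| $G_2$, ${}^3D_4$, $F_4$ | 6, 12, 24 | $0$ | $e_3\le3$ |
| $E_6,E_7,E_8$ | 36, 63, 120 | at most $6$ | $e_3\le9$ |

Substituting these values in (7) leaves only $\mathrm{PSL}_5(3)$, $\mathrm{PSU}_5(3)$, and the last eight groups in the table of Section 4. That table excludes those eight groups.

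For $\mathrm{PSL}_5(3)$ and $\mathrm{PSU}_5(3)$ we have $h\ge3^8$, so $q+1\ge3^7$ and $|U|>10^{10}$. But $|G|<2.6\cdot10^{11}$ and $|C_G(t_y)|\ge61$ for all $y$. This contradicts the first inequality in (6).

### Case III. $\ell>3$ and $\ell\mid q^2-q+1$.

Here $\ell\equiv1\pmod3$ and $\ell\nmid q^3-q$. If $t=t_x$ lay in a proper parabolic subgroup, its radical would fix $x$ by (T3), and so centralize $t$. Hence $t$ lies in no proper parabolic subgroup.

By the Borel–Tits theorem, $C_G(t)$ is an $\ell'$-group. Thus $t$ is regular semisimple, and (b) does not occur. Since $G_x/C_G(t)$ is cyclic, all point stabilizers have cyclic Sylow $\ell$-subgroups.

By Gow's theorem [7], every non-trivial semisimple element of $G$ is a product of two conjugates of any given regular semisimple element. By (T1) and (T3), we conclude:

* the fixed points of a non-trivial semisimple element lie on a block;
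* every prime divisor of $|G|$ other than $\ell$ divides $q^3-q$.

*Exceptional groups.* The group $G_x$ contains the normalizer of the maximal torus through $t$. Its order is even unless $\mathbf G$ has type $E_6$, because the Weyl group contains $-1$. In type $E_6$ its order is divisible by $2$ or $3$, as is the order of every element centralizer in $W(E_6)$.

So $G_x$ contains an element $g$ of order $2$, or possibly of order $3$ in type $E_6$. The centralizer $C_G(g)$ has non-cyclic Sylow $\ell$-subgroups [6, §§4.5, 4.7]. The fixed points of $g$ form a non-empty subset of a block, so $C_G(g)$ fixes a point or a block. As $\ell\nmid q+1$, its Sylow $\ell$-subgroups fix points. This is a contradiction.

*Classical groups.* Lift $t$ to an element of order $p$ acting on the natural module $V$. In the linear case $t$ is irreducible. In the other cases it preserves no non-zero totally singular subspace. Since the Sylow $p$-subgroups are cyclic, $[V,t]$ is then irreducible and non-degenerate, and $C_V(t)$ is anisotropic.

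The space $[V,t]$ has odd dimension in the unitary case. It has even dimension and minus type in the orthogonal case. These conditions determine its isometry type independently of $x$.

Consequently a single cyclic Singer subgroup contains a conjugate of every $\langle t_x\rangle$. Commuting translations have the same center, so $G$ is transitive on $U$. Thus $q^2-q+1$ divides $|G|$, and its only possible prime divisors are $\ell$ and $3$. It follows that $q^2-q+1\le3r^\nu$. As $(q+1)^2\le\frac{16}7(q^2-q+1)$, we get
$$|U|^2<62\,r^{3\nu}.$$

The centralizer of $t$ in $\mathbf G^F$ is a torus of order $(r^{n+1}\mp1)/(r\mp1)$, $r^n+1$ or $(r^{n-1}+1)(r+1)$. Since $r\ge7$, this order is at most $1.2\,r^n$, and $|\mathbf G^F|\ge0.96\,r^{2\nu+n}$. Also $|G_x:C_G(t)|\le2n$. Therefore
$$|U|\ge0.4\,r^{2\nu}/n .$$

The two bounds give $r^\nu<388n^2$. Since $n\ge2$ and $\ell\equiv1\pmod 3$, this forces $G=\mathrm{PSL}_3(7)$ or $\mathrm{PSU}_3(7)$. Then $|U|=32928$ or $43904$, and neither number has the form $q^3+1$.

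All three cases are impossible, and the Theorem is proved. ∎

## 6. Proofs of the corollaries

*Corollary 1.* Under (a), every point is a center.

Under (b), let $\Omega$ be the set of centers of translations of order $p$. By (T1), $|\Omega|\equiv1\pmod p$, and $|B\cap\Omega|\equiv1\pmod p$ for every block $B$. If some point lay outside $\Omega$, counting along the blocks through it would give $|\Omega|\equiv q^2\equiv0\pmod p$. So $\Omega=U$, and the Theorem applies.

If $q$ is a power of $p$, every center lies in $\Omega$. This gives the last assertion. ∎

*Corollary 2.* The collineation group preserving $U$ acts faithfully on $U$, since every point of the plane lies on at least two secants. The given central collineations induce translations. By the Theorem, the group contains $\mathrm{PSU}_3(q)$.

By Hoffer's theorem [14], a plane of order $q^2$ admitting this group is desarguesian, and the action is the natural one. Its only point orbit of length $q^3+1$ is the hermitian curve. ∎
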